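# CAGES AND PERCOLATION IN THE VACANT SET OF HIGH-DIMENSIONAL BALLS

Claude

*Autonomous unpublished manuscript*

Let $\mathcal V$ be the part of $\mathbb R^d$ left uncovered by equal balls centered at the points of a Poisson process, and let $\alpha d$ be the expected number of balls covering a point. We show that if $\alpha<e$, then, as $d\to\infty$, almost all the volume of $\mathcal V$ lies in an unbounded component. Percolation was previously known for $\alpha<1/2$. We also show that if $\alpha$ exceeds $\alpha_g\approx2.40$, where mean-field theory predicts a glass transition, then almost all of $\mathcal V$ lies in small cages that hold a billiard particle for an exponentially long time. So the random Lorentz gas in high dimensions has, as predicted, a range of densities at which the particle is caged although the vacant set percolates.

**1. Introduction.** Center a closed ball of radius $\sqrt d$ at each point of a Poisson process $\mathcal P$ in $\mathbb R^d$, with the intensity chosen so that on average $\alpha d$ balls cover a given point. The uncovered set $\mathcal V$ is the *vacant set*. Write $\mathbb P_0$ for probability conditional on $0\in\mathcal V$, and let $\theta_d(\alpha)$ be the $\mathbb P_0$-probability that the origin is in an unbounded component of $\mathcal V$. Let $\alpha_c(d)=\sup\{\alpha:\theta_d(\alpha)>0\}$.

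The *random Lorentz gas* is the motion of a particle that leaves the origin at unit speed in a uniformly random direction and is reflected by the balls. It is a basic model of a glass, and there are two ways for the particle to be confined. One is that its component is bounded. The other is that it sits in a cage whose exits are too narrow to find. By a nonrigorous mean-field calculation, Biroli et al. (2021) predicted that in the limit $d\to\infty$ cages appear at $\alpha\approx2.40$. On numerical grounds they proposed that percolation persists beyond this point, so that there is an intermediate "activated" range of densities. Extrapolation from $d\le9$ suggests $\alpha_c(d)\to3.40$ [Charbonneau, Charbonneau, Hu and Yang (2021)].

The threshold for the *covered* set in high dimensions was found by Penrose (1996), but even the order of $\alpha_c(d)$ was unknown until Charbonneau and Michelen (2026) proved that $1/2\le\alpha_c(d)\le5$ for large $d$. These bounds leave open whether the activated range exists. We prove that it does. The first step is a better lower bound.

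THEOREM 1. *If $\alpha<e$, then $\theta_d(\alpha)\to1$ as $d\to\infty$. In particular,*
$$\alpha_c(d)\ge e-o(1).$$

The second step is to show that the predicted cages are really there. Let $Z$ be a standard normal variable, with density $\varphi$ and distribution function $\Phi$. Put
$$\varrho=\varphi/\Phi,\qquad \Gamma(a)=a\,\mathbb E\varrho(Z+a),\qquad \alpha_g=1\big/\sup_{a>0}\Gamma(a).$$
Numerically $\alpha_g\approx2.40$, the mean-field value.

THEOREM 2. *Let $\alpha>\alpha_g$. There are constants $c>0$ and $0<r<R$, and for each large $d$ a closed set $\mathcal M\subseteq\mathbb R^d$, defined from $\mathcal P$ by a rule commuting with translations, such that*
$$\mathbb P_0(\exists m\in\mathcal M:|m|<r)\to1,\qquad \mathbb P_0(\exists m\in\mathcal M:r\le|m|\le R)\le e^{-cd}.$$
*With $\mathbb P_0$-probability tending to 1, the Lorentz particle stays within distance $2R$ of the origin until time $e^{cd/2}$.*

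COROLLARY 3. *We have $\alpha_g<8/3<e$. If $\alpha_g<\alpha<e$, then with $\mathbb P_0$-probability tending to 1 the particle is in an unbounded component of $\mathcal V$, yet it remains within $O(d^{-1/2})$ ball radii of its starting point for a time exponential in $d$.*

We do not claim that $e$ is the limit of $\alpha_c(d)$, and the conjecture of Charbonneau and Michelen that a limit exists remains open. Nor do we prove that cages are absent below $\alpha_g$.

The block step in the proof of Theorem 1 follows Balister, Bollobás and Walters (2004). They treated percolation with steps in a thin annulus by replacing the cluster with a branching random walk. The replacement has to be valid only across one block, because the walk hands the next block a seed of the kind it started from, and oriented percolation on $\mathbb Z^2$ does the rest. In high dimensions, the centers that affect a vacant point also lie in a thin annulus about it. We model their distances from a moving point by one-dimensional diffusions, and our seed is a point at which these distances are favorably distributed. In place of branching we use an extremal argument.

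We borrow several other ideas. Moving along low eigenvectors of a random Hessian is due to Subag (2021). The quadratic budget in Lemma 10 appears in work on algorithms for the perceptron and projection pursuit by El Alaoui and Sellke (2022) and Montanari and Zhou (2024). Theorem 2 uses a zero-temperature form of the potential of Franz and Parisi (1995); El Alaoui, Montanari and Sellke (2023) used that potential to prove shattering in spin glasses.

For $y\in\mathcal P$, call $h_y(x)=(|x-y|^2-d)/2$ the *gap* of $y$ at $x$. Thus $x\in\mathcal V$ when all gaps are positive, and
$$h_y(x+u)=h_y(x)+\langle x-y,u\rangle+|u|^2/2.\tag{1}$$
For fixed $x$, the gaps form a Poisson process on $(-d/2,\infty)$ with intensity $\alpha d(1+2h/d)^{d/2-1}$. The expected number of gaps below $t$ is therefore at most $\alpha de^t$. Given the gaps, the directions of the vectors $x-y$ are independent and uniform. Conditioning on $0\in\mathcal V$ amounts to deleting the points with $h_y(0)\le0$.

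Throughout, $\alpha$ is fixed and $d$ is large. The notation $\tilde O$ hides constants and powers of $\log d$. Section 2 deals with Theorem 2 and Corollary 3. Section 3 reduces Theorem 1 to a statement about one block (Proposition 9), which is proved in Section 4.

**2. Cages.** The set $\mathcal M$ will be a sublevel set of $\sum_y\psi(h_y(x))$ for a suitable convex $\psi$. We begin with the calculation that determines $\psi$. Recall that $-1<\varrho'<0$ and $\varrho''>0$ [Sampford (1953)]. For $s>0$ and $0<b\le\infty$, write
$$[f]_{s,b}=\int_0^b e^h\,\mathbb Ef(h+s/2+\sqrt s\,Z)\,dh.$$

LEMMA 4. *If $\alpha>\alpha_g$, then there is a $t>0$ such that $V(w)=-\log\Phi((w+t/2)/\sqrt t)$ and $I=[V'^2]_{t,\infty}$ satisfy*
$$\alpha tI>1,\qquad t[V''^2]_{t,\infty}<I,\qquad \frac{d}{ds}[V]_{s,\infty}\Big|_{s=t}=\frac I2.$$

PROOF. Since $\Gamma(0)=0$, the mean value theorem gives an $a>0$ with $\alpha\Gamma(a)>1$ and $\Gamma'(a)>0$. Let $t=a^2$ and $U=Z+a$. Completing the square shows that $[f]_{t,\infty}=\int e^{w-V(w)}f(w)\,dw$. Substitute $u=(w+t/2)/a$, so that $e^w\varphi(u)=\varphi(u-a)$, and use $\varrho'=-\varrho\cdot(u+\varrho)$. This gives
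$$tI=a\,\mathbb E\varrho=\Gamma(a),\qquad t^2[V''^2]_{t,\infty}=aS,\qquad\text{where } S=\mathbb E[\varrho\cdot(U+\varrho)^2].$$
Here $\varrho$ and its derivatives are evaluated at $U$. The first claim follows.

Now $\varrho''=\varrho\cdot(u+\varrho)^2-\varrho-\varrho\varrho'$, so Gaussian integration by parts gives
$$S=-\mathbb E[(U+\varrho)\varrho']=-a\mathbb E\varrho'-\mathbb E\varrho''-\mathbb E[\varrho\varrho']=-a\mathbb E\varrho'-S+\mathbb E\varrho.$$
Hence $2(\mathbb E\varrho-S)=\Gamma'(a)>0$, which is the second claim. The derivative in the third claim equals
$$\tfrac12[V'+V'']_{t,\infty}=\tfrac12\int e^{-V}(e^wV')'\,dw=\tfrac12\int e^{w-V}V'^2\,dw.\qquad\square$$

We need two known results about an $n\times d$ matrix $G$ of independent standard normal entries.

LEMMA 5. *Let $\mathcal C\subseteq\mathbb R^n$ be closed and convex, and let $\xi\in\mathbb R^n$ and $\zeta\in\mathbb R^d$ be independent standard normal vectors. Then*
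$$\mathbb P(Gu\in\mathcal C\text{ for some unit vector }u)\le2\,\mathbb P(\operatorname{dist}(\xi,\mathcal C)\le|\zeta|).$$

For compact $\mathcal C$ this is the min–max inequality of Gordon (1988), in the form given by Thrampoulidis, Oymak and Hassibi (2015), applied to $\operatorname{dist}(Gu,\mathcal C)=\max_{|z|\le1}(\langle z,Gu\rangle-\max_{w\in\mathcal C}\langle z,w\rangle)$. The general case follows by intersecting $\mathcal C$ with large balls.

The next result is a rescaled special case of Lemma 1(b,c) of Bayati and Montanari (2011). The method is due to Bolthausen (2014).

LEMMA 6. *Let $h_1,\dots,h_n\in[0,b]$, where $d^{-1}\sum_i\delta_{h_i}$ converges weakly as $d\to\infty$ to a measure $\mu$ of mass $\kappa\in(0,\infty)$. Let $F:\mathbb R^2\to\mathbb R$ be smooth and Lipschitz, with $\int\mathbb EF(\sqrt tZ,h)^2\,d\mu=t$. Starting from $u^0=\sqrt{t/d}\,(1,\dots,1)$ and $f^{-1}=0$, define*
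$$\xi^k=Gu^k-f^{k-1},\qquad f_i^k=F(\xi_i^k,h_i),\qquad u^{k+1}=\frac\kappa n\Big(G^Tf^k-\sum_i\partial_1F(\xi_i^k,h_i)\,u^k\Big).$$
*Then, for each $k$ and each $C^1$ function $\Theta$ whose gradient grows at most linearly, we have in probability*
$$|u^k|^2\to t,\qquad \frac1d\sum_i\Theta(\xi_i^k,\xi_i^{k+1},h_i)\to\int\mathbb E\Theta(Z_k,Z_{k+1},h)\,d\mu.$$
*Here the $Z_k$ are jointly normal with mean 0 and variance $t$, and the covariances $c_k=\mathbb EZ_kZ_{k+1}$ satisfy $c_{k+1}=\int\mathbb EF(Z_k,h)F(Z_{k+1},h)\,d\mu$.*

PROOF OF THEOREM 2. Take $t$, $V$ and $I$ from Lemma 4, and note that $0<V''<1/t$. For $0<L<t$, define
$$\psi_L(w)=\max_X\Big(V(X)-\frac{(w-X)^2}{2L}\Big).\tag{2}$$
The maximum is attained at the unique solution $X(w)$ of $w=X-LV'(X)$, and $\psi_L'(w)=V'(X(w))$. The function $X(w)$ is increasing and Lipschitz, and $X(w)=w-o(1)$ as $w\to\infty$. So $\psi_L$ is positive and convex, has a Lipschitz derivative, and decays faster than any exponential at $+\infty$. It also increases with $L$.

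We next choose the parameters. Put
$$L_b=\Big(\frac{t}{\alpha[V'^2]_{t,b}}\Big)^{1/2},\qquad E_b(s)=\alpha[V]_{s,b}-\frac{s}{2L_b}.$$
By Lemma 4,
$$L_\infty<t,\qquad \alpha L_\infty^2[V''^2]_{t,\infty}<1,\qquad 2E_\infty'(t)=\alpha I-\sqrt{\alpha I/t}>0.$$
Fix $L_*\in(L_\infty,t)$. As $b\to\infty$, we have $L_b\to L_\infty$, and $E_b\to E_\infty$ locally uniformly. Hence there are $\sqrt t<r<R$, $\ell$ and $\eta>0$ such that, for all large $b$,
$$L_b\le L_*,\qquad \alpha L_b^2[V''^2]_{t,b}<1,\tag{3}$$
$$E_b(t)<\ell-3\eta,\qquad E_b(s)>\ell+3\eta\quad\text{for } r^2\le s\le R^2.\tag{4}$$

For fixed $u$ with $|u|\le R$, consider
$$\frac1d\sum_{y:\,h_y(0)>b}\psi_{L_*}(h_y(u)).\tag{5}$$
The gaps at $u$ have intensity at most $\alpha d\max(e^w,e^{w/2})$ at $w$. By (1), given $h_y(u)=w$, the gap $h_y(0)$ has mean $w+|u|^2/2$ and variance at most $(1+|w|)R^2$. By Chebyshev's inequality and dominated convergence, the mean of (5) tends to 0 as $b\to\infty$, uniformly in $d$ and $u$. The variance of (5) is $O(1/d)$.

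Fix a finite $b$ for which this mean is at most $\eta$ and (3) and (4) hold. Write $L=L_b$ and $\psi=\psi_L$, and define
$$\Psi(x)=\frac1d\sum_{y\in\mathcal P}\psi(h_y(x)),\qquad \mathcal M=\{x:\Psi(x)\le\ell\}.$$
Almost surely $\Psi$ is finite and continuous, so $\mathcal M$ is closed.

Work under $\mathbb P_0$. Let $y_1,\dots,y_n$ be the points whose gaps $h_i$ at the origin are at most $b$. Then $d^{-1}\sum\delta_{h_i}$ converges in probability to the measure $\mu$ with density $\alpha e^h$ on $[0,b]$. We may write $y_i=-a_ig_i$, where $a_i=|y_i|/|g_i|$ and, given the gaps, the $g_i$ are the rows of a standard normal matrix $G$. Put
$$\tilde\Psi(u)=\frac1d\sum_i\psi(h_i+\langle g_i,u\rangle+|u|^2/2).$$
Outside an event of exponentially small probability, $n=O(d)$, $\|G\|=O(\sqrt d)$, and $\max_i|a_i-1|$ is below any prescribed positive constant. Since $|\psi'(w)|=O(1+|w|)$, Cauchy–Schwarz then gives two facts on the ball $|u|\le R$. The function $\tilde\Psi$ has Lipschitz constant $O(1)$, and it is within $\eta$ of the contribution of $y_1,\dots,y_n$ to $\Psi(u)$.

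*The annulus misses $\mathcal M$.* Fix $s\in[r^2,R^2]$. Conditionally on the gaps, apply Lemma 5 to
$$\mathcal C=\Big\{w\in\mathbb R^n:\sum_i\psi(h_i+s/2+\sqrt s\,w_i)\le(\ell+2\eta)d\Big\}.$$
If $\operatorname{dist}(\xi,\mathcal C)\le|\zeta|$, then (2) implies that
$$\frac1d\sum_iV(h_i+s/2+\sqrt s\,\xi_i)-\frac{s|\zeta|^2}{2Ld}\le\ell+2\eta.$$
The sum is a compound Poisson variable with positive terms, and the mean of the left side tends to $E_b(s)>\ell+3\eta$. By Chernoff bounds, this event has exponentially small probability. Applying this to a sufficiently fine finite set of values of $s$ and using the Lipschitz bound, we find that $\tilde\Psi>\ell+\eta$ throughout $r\le|u|\le R$ with probability at least $1-e^{-cd}$. As $\psi>0$, we then have $\Psi>\ell$ there.

*The inner ball meets $\mathcal M$.* Conditionally on the gaps, apply Lemma 6 with $F(\xi,h)=-LV'(h+t/2+\xi)$. Its hypothesis holds by the choice of $L$. The map $c_k\mapsto c_{k+1}$ fixes $t$. Its derivative is $\int\mathbb E\,\partial_1F(Z_k,h)\,\partial_1F(Z_{k+1},h)\,d\mu$, which in absolute value is at most $\alpha L^2[V''^2]_{t,b}<1$. Hence $c_k\to t$.

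Now $Gu^{k+1}=\xi^{k+1}+f^k$ and $\psi(X-LV'(X))=V(X)-LV'(X)^2/2$. Therefore
$$\lim_{k\to\infty}\lim_{d\to\infty}\tilde\Psi(u^{k+1})=\alpha[V-LV'^2/2]_{t,b}=E_b(t),$$
where the inner limit is in probability. So for a large fixed $k$, with probability tending to 1, the point $m=u^{k+1}$ has $|m|<r$ and $\tilde\Psi(m)<\ell-3\eta$. This point is independent of the centers appearing in (5), so with probability tending to 1 they contribute at most $2\eta$ to $\Psi(m)$. In that case $m\in\mathcal M$.

Finally we consider the particle. Let $\mathcal N$ be the union of the annuli $\{x:r\le|x-m|\le R\}$ over $m\in\mathcal M$. The billiard flow preserves the uniform measure on $\mathcal V\times S^{d-1}$. Averaging the starting point over a large cube, we see that at each fixed time the particle is in $\mathcal N$ with probability $\mathbb P_0(0\in\mathcal N)\le e^{-cd}$. So its expected time in $\mathcal N$ before time $e^{cd/2}$ is at most $e^{-cd/2}$. If some $m\in\mathcal M$ has $|m|<r$, then the particle must spend time at least $R-r$ in $\mathcal N$ before it reaches distance $2R$. Markov's inequality completes the proof. □

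PROOF OF COROLLARY 3. The function $\varrho$ is convex and decreasing. Conditioning on the sign of $Z$, we get
$$\Gamma(1)\ge\tfrac12\big(\varrho(1-\sqrt{2/\pi})+\varrho(1+\sqrt{2/\pi})\big)\ge\tfrac12\big(\varrho(0.21)+\varrho(1.8)\big)>\tfrac12(0.669+0.081)=\tfrac38.$$
The remaining assertions follow from Theorems 1 and 2. □

The notation introduced in this section will not be used again.

**3. Lower bound.** The following picture explains the definitions below, although the proof does not depend on it. Let a point move as a continuous martingale with quadratic variation of unit rate. By (1), every gap drifts upward at speed $1/2$. To avoid the balls, we choose the directions of motion so that a gap of size $h$ fluctuates with amplitude $\sigma(h)$, where $\sigma(0)=0$.

In a steady state with $dF(t)$ gaps below $t$, we must have $\sigma^2F'=F$. Lemma 10 will show that suitable directions exist as long as $\int(1-\sigma)^2F'<1$. Among functions with $F(0)=0$ and $F(t)\sim\alpha e^t$, the solution of the Euler–Lagrange equation gives this integral the value $\alpha/e$.

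That solution is as follows. Let $\sigma:[0,\infty)\to[0,1)$ be the inverse of $s\mapsto-s-\log(1-s)$, and put
$$Q(t)=\int_0^t\frac{\sigma(u)}{1-\sigma(u)}\,du,\qquad k(t)=(1-\sigma(t))^2.$$

LEMMA 7. *For $t,u>0$, the following hold.*

(i) $Q''(t)\ge e^{t+1}$.

(ii) $\sigma(t)^2Q''(t+u)\le Q'(t+u)-2u$.

(iii) *The function $k$ is convex and decreasing, $k(t)\le e^{-2t}$ and $k(t+u)\ge k(t)k(u)$.*

(iv) $\int_0^\infty Qk''=\int_0^\infty kQ''=1$.

PROOF. We have $1-\sigma=e^{-t-\sigma}$ and $\sigma'=(1-\sigma)/\sigma$. Hence
$$Q''=\frac1{\sigma(1-\sigma)}=\frac{e^{t+\sigma}}\sigma\ge e^{t+1}.$$
Since $(\sigma^2)'=2(1-\sigma)$ is decreasing, $\sigma(t+u)^2-\sigma(t)^2\ge2u(1-\sigma(t+u))$. Multiplying by $Q''(t+u)$ gives (ii).

Part (iii) holds because $k=e^{-2t-2\sigma}$ and $\sigma$ is increasing and concave with $\sigma(0)=0$. For (iv), write $Q(t)=\int_0^\infty(t-u)_+Q''(u)\,du$ and
$$k(u)=\int_0^\infty(t-u)_+k''(t)\,dt.\tag{6}$$
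Fubini's theorem shows that the two integrals in (iv) agree, and $kQ''=\sigma'$. □

From now on $\alpha<e$. Fix constants $c$, $\gamma$ and $\varepsilon\in(0,1)$ with
$$\alpha/e<c<\gamma<1,\qquad c<\gamma\,k(4\varepsilon).\tag{7}$$
Fix a smooth function $\chi$ that vanishes on $(-\infty,0]$ and for which $\chi''$ is a probability density supported in $[0,\varepsilon]$. Then $(u-\varepsilon)_+\le\chi(u)\le u_+$. Put
$$H=2\log\log d,\qquad \delta=H/\lceil\sqrt d\,\rceil,\qquad T=\{0,\delta,2\delta,\dots,H\},$$
$$M_x(t)=\frac1d\sum_{y\in\mathcal P}\chi(t-h_y(x)),\qquad B(t)=c\,Q(t+\varepsilon).$$
Call $x$ a *seed* if $x\in\mathcal V$ and $M_x(t)<B(t)$ for every $t\in T$. The seeds form an open set.

LEMMA 8. *With $\mathbb P_0$-probability tending to 1, the origin is a seed.*

PROOF. Under $\mathbb P_0$ the gaps at the origin are positive. By Lemma 7(i), their intensity is at most $\alpha de^h\le cdQ''(h)$. Hence, for $t\in T$, the mean of $M_0(t)$ is at most $cQ(t)\le B(t)-cQ(\varepsilon)$. Its variance is at most $\alpha H^2e^H/d=\tilde O(1/d)$. As $|T|=O(\sqrt d)$, Chebyshev's inequality gives the result. □

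The main point is that every seed can be led across a block to another seed.

PROPOSITION 9. *For each $z\in\mathbb R^d$ there is an event $\mathcal G_z$, determined by the points of $\mathcal P$ within distance $3d$ of $z$, with $\mathbb P_0(\mathcal G_z)\ge1-e^{-d}$ and with the following property. On $\mathcal G_z$, each seed within distance $2d$ of $z$ is joined by a path of seeds to a seed within distance $d$ of $z$.*

We prove this in Section 4.

PROOF OF THEOREM 1. For $w\in\mathbb Z^2$, put $z(w)=(dw_1,dw_2,0,\dots,0)$, and call $w$ open if $\mathcal G_{z(w)}$ occurs. Under $\mathbb P_0$ the centers still form a Poisson process, so sets of sites more than distance 6 apart have independent states.

A site process with a fixed range of dependence, whose marginals tend to 1, dominates an independent process whose density tends to 1 [Liggett, Schonmann and Stacey (1997)]. So with probability tending to 1 there is an infinite oriented open path $0=w^0,w^1,\dots$. By Lemma 8, we may also assume that the origin is a seed.

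A seed within distance $d$ of $z(w^j)$ is within distance $2d$ of $z(w^{j+1})$. Applying Proposition 9 at each site in turn, we obtain an unbounded path in $\mathcal V$ starting at the origin. □

**4. Proof of Proposition 9.** We first show that a random quadratic form has many directions in which it is small. The failure probability must be low enough to allow a union bound over a whole block. The proof combines the equation of Marchenko and Pastur (1967) with concentration as in Guionnet and Zeitouni (2000).

LEMMA 10. *Fix $\kappa,\eta\in(0,1)$. Let $\kappa d\le m\le d$ and $n\le d\log^3d$, and let $g_1,\dots,g_n$ be independent standard normal vectors in $\mathbb R^m$. Suppose that $\lambda_i,s_i\in[0,1]$ and $\sum_i(1-s_i)^2\le m$. Put*
$$A=\frac1d\sum_i\lambda_ig_ig_i^T,\qquad a=\frac1d\sum_i\lambda_is_i^2.$$
*If $d\ge d_0(\kappa,\eta)$, then with probability at least $1-\exp(-d^{7/5})$ the matrix $A$ has at least $d^{3/4}$ eigenvalues below $a+3\eta$.*

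PROOF. Write $A=X^TX$, where $X$ has rows $\sqrt{\lambda_i/d}\,g_i$. The vector of singular values of $X$ is a 1-Lipschitz function of its entries. So, by Cauchy–Schwarz, if $u\mapsto f(u^2)$ is $K$-Lipschitz, then $\operatorname{tr}f(A)$ is a $K$-Lipschitz function of $(g_1,\dots,g_n)$.

Let $N$ be the number of eigenvalues below $a+2\eta$. It suffices to show that $\mathbb EN\ge2d^{3/4}$. Indeed, take $f$ to be 1 below $a+2\eta$, 0 above $a+3\eta$ and linear in between. As $a\le\log^3d$, we have $K=\tilde O(1)$. Gaussian concentration then gives $\mathbb P(\operatorname{tr}f(A)<d^{3/4})\le\exp(-d^{3/2}/(2K^2))$.

Suppose instead that $\mathbb EN<2d^{3/4}$. Put
$$z=a+\eta+\mathrm i\,d^{-1/8},\qquad R=(A-z)^{-1},\qquad r=\frac1d\operatorname{tr}R,\qquad \tau=\frac1d\,\mathbb E\sum_{u\ge a+2\eta}\frac1{u-a-\eta},$$
where the sum is over eigenvalues $u$ of $A$. Since $\|R\|\le d^{1/8}$, the eigenvalues below $a+2\eta$ contribute $O(d^{-1/8})$ to $\mathbb Er$. Thus $\mathbb Er=\tau+O(d^{-1/8})$. By Cauchy–Schwarz, $(m-\mathbb EN)^2\le d\tau\,\mathbb E\operatorname{tr}A\le d\tau m\log^3d$. Hence
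$$\frac{\kappa}{4\log^3d}\le\tau\le\frac1\eta.\tag{8}$$

The function $u\mapsto1/(u^2-z)$ is $\tilde O(d^{1/4})$-Lipschitz, so the Gaussian Poincaré inequality gives $\mathbb E|r-\mathbb Er|^2=\tilde O(d^{-3/2})$. Let $q_i=g_i^TRg_i/d$, and note that $\mathbb E|q_i|^2=O(d^{1/4})$. Integration by parts in $g_i$ gives
$$\mathbb Eq_i=\mathbb Er-\lambda_i\mathbb E[rq_i]-\frac{\lambda_i}{d^2}\mathbb E[g_i^TR^2g_i]=\mathbb Er-\lambda_i\,\mathbb Er\,\mathbb Eq_i+\tilde O(d^{-5/8}).$$
Therefore $\mathbb Eq_i=\tau/(1+\lambda_i\tau)+O(d^{-1/8})$. Taking expectations in the identity $m+z\operatorname{tr}R=\sum_i\lambda_iq_i$, we obtain
$$\frac md+(a+\eta)\tau=\frac1d\sum_i\frac{\lambda_i\tau}{1+\lambda_i\tau}+\tilde O(d^{-1/8}).$$
For $b\ge0$, we have $b/(1+b)=\min_s(bs^2+(1-s)^2)$. So the right side is at most $a\tau+m/d+\tilde O(d^{-1/8})$. This gives $\eta\tau=\tilde O(d^{-1/8})$, contradicting (8). □

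Now put $K=\max\chi''$ and $\eta=c\varepsilon/(2K)$, and let $Y(x)=\{y\in\mathcal P:h_y(x)\le H\}$. Call $x$ *regular* if the following hold.

(a) $|Y(x)|\le d\log^3d$.

(b) $M_x(H)\le B(H)-1$.

(c) Whenever $\lambda,s\in[0,1]^{Y(x)}$ and $\sum_y(1-s_y)^2\le\gamma d$, there is a subspace of dimension greater than $2\sqrt d$ whose unit vectors $v$ satisfy
$$\langle x-y,v\rangle=0\ \text{ if }s_y=0,\qquad \sum_y\lambda_y\langle x-y,v\rangle^2\le\sum_y\lambda_ys_y^2+\eta d.$$

Let $\mathcal G_z$ be the event that all points within distance $2d$ of $z$ are regular. Since $|x-y|\le2\sqrt d$ for $y\in Y(x)$, this event depends only on the centers within distance $3d$ of $z$.

LEMMA 11. *For large $d$ and all $z$, we have $\mathbb P_0(\mathcal G_z)\ge1-e^{-d}$.*

PROOF. Deleting centers preserves regularity; for (c), give the deleted centers $\lambda_y=0$ and $s_y=1$. So we may work with the unconditioned process. The ball of radius $2d$ has a $1/d$-net with at most $d^{3d}$ points. It is therefore enough to show that, for fixed $x'$, all $x$ with $|x-x'|\le1/d$ are regular with probability $1-\exp(-\Omega(d\log^2d))$.

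Put $H'=H+3/\sqrt d$ and $Y'=\{y:h_y(x')\le H'\}$. By (1), each such $x$ has $Y(x)\subseteq Y'$ and
$$d\,M_x(H)\le S,\qquad\text{where } S=\sum_y(H'-h_y(x'))_+.$$
The variable $|Y'|$ is Poisson with mean $O(d\log^2d)$, so it exceeds $d\log^3d$ with probability at most $\exp(-d\log^3d)$. This deals with (a).

For (b), fix $b\in(0,1)$ with $\alpha/(1-b)<ce$. The exponential formula for Poisson processes gives
$$\log\mathbb Ee^{bS}\le\int_0^\infty be^{bu}\,\alpha de^{H'-u}\,du=\frac{\alpha b}{1-b}\,de^{H'}.$$
By Lemma 7(i), $B(H)\ge ce(e^H-1-H)$. Since $e^H=\log^2d$, Markov's inequality shows that $S>d(B(H)-1)$ has probability $\exp(-\Omega(d\log^2d))$.

For (c), condition on the gaps at $x'$, and suppose that $n=|Y'|\le d\log^3d$. For $y\in Y'$, write $x'-y=|x'-y|\,g_y/|g_y|$, with independent standard normal vectors $g_y$. Call $y$ *short* if $|g_y|^2<(1-\log^{-4}d)d$. This has probability at most $\exp(-d/(4\log^8d))$. So, except with probability $\exp(-d^{4/3})$, at most $\sqrt d$ points are short. The other points satisfy
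$$|x'-y|^2/|g_y|^2\le1+2\log^{-4}d.$$

Consider a pair $\lambda,s\in\{0,1/d,\dots,1\}^{Y'}$ with $\sum(1-s_y)^2\le\gamma d$, and let $Y_0=\{y:s_y=0\}$. The orthogonal complement of $\{g_y:y\in Y_0\}$ has dimension $m=d-|Y_0|\ge(1-\gamma)d$. The other $g_y$ project to independent standard normal vectors in this space, and $\sum_{y\notin Y_0}(1-s_y)^2\le m$. By Lemma 10, applied with $\eta/6$ in place of $\eta$, the space contains a subspace of dimension at least $d^{3/4}$ whose unit vectors satisfy
$$\sum_y\lambda_y\langle g_y,v\rangle^2\le\sum_y\lambda_ys_y^2+\eta d/2,$$
except with probability $\exp(-d^{7/5})$. There are at most $(d+1)^{2n}=\exp(\tilde O(d))$ pairs, so we may assume that this holds for all of them.

Given $x$, $\lambda$ and $s$ as in (c), set $\lambda_y=0$ and $s_y=1$ on $Y'\setminus Y(x)$. Round all entries up to multiples of $1/d$. This preserves the zeros of $s$ and the bound on $\sum(1-s_y)^2$, and it increases $\sum\lambda_ys_y^2$ by at most $3n/d$.

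In the subspace belonging to the rounded pair, keep the vectors orthogonal to $x-x'$ and to $g_y$ for every short $y$. This leaves dimension at least $d^{3/4}-\sqrt d-1>2\sqrt d$. The remaining unit vectors have $\langle x-y,v\rangle=\langle x'-y,v\rangle$, which vanishes if $s_y=0$, and
$$\sum_y\lambda_y\langle x-y,v\rangle^2\le(1+2\log^{-4}d)\Big(\sum_y\lambda_ys_y^2+\frac{3n}d+\frac{\eta d}2\Big)\le\sum_y\lambda_ys_y^2+\eta d.\qquad\square$$

The rest of the argument is deterministic. Primes on $M_x$ denote derivatives in $t$.

LEMMA 12. *Let $x$ be a regular seed, and put $s_y=\sigma((h_y(x)-\varepsilon)_+)$ for $y\in Y(x)$. For large $d$, the following hold.*

(i) $\sum_y(1-s_y)^2\le\gamma d$.

(ii) *If $t\in T$ and $B(t)-M_x(t)\le\delta^3$, then $\sigma(t)^2M_x''(t)-M_x'(t)\le-\frac32c\varepsilon$.*

PROOF. (i) Write $h_y=h_y(x)$ and $f(t)=d^{-1}\sum_{y\in Y(x)}(t-h_y-3\varepsilon)_+$. All gaps are positive, so $f(t)=0$ for $t\le3\varepsilon$. For $3\varepsilon\le t\le H$, choose $t'\in T\cap[t-2\varepsilon,t-\varepsilon]$. Then
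$$f(t)\le M_x(t')<cQ(t'+\varepsilon)\le cQ(t).$$
Using (a) for $t>H$, we get $f(t)\le cQ(t)+(t-H)_+\log^3d$ for all $t\ge0$. By (6) and Lemma 7,
$$\frac1d\sum_{y\in Y(x)}k(h_y+3\varepsilon)=\int_0^\infty fk''\le c+k(H)\log^3d\le c+\frac1{\log d}.$$
Lemma 7(iii) also gives $(1-s_y)^2k(4\varepsilon)\le k(h_y+3\varepsilon)$. The claim now follows from (7).

(ii) Let $D=B-M_x$. We have $D(0)=cQ(\varepsilon)>\delta^3$, and $D(H)\ge1$ by (b). So $t\pm\delta\in T$. On $[\varepsilon,H+\varepsilon]$, both $Q''$ and $Q'''=(2\sigma-1)/(\sigma^3(1-\sigma))$ are $O(e^H)$. Together with (a), this shows that $D''$ and $D'''$ are $\tilde O(1)$ on $[0,H]$. Since $x$ is a seed,
$$0<D(t\pm\delta)\le\pm\delta D'(t)+\tfrac12\delta^2D''(t)+\tilde O(\delta^3).$$
It follows that $|D'(t)|=\tilde O(\delta)$ and $D''(t)\ge-\tilde O(\delta)$. Hence, by Lemma 7(ii),
$$\sigma(t)^2M_x''(t)-M_x'(t)\le\sigma(t)^2B''(t)-B'(t)+o(1)\le-2c\varepsilon+o(1).\qquad\square$$

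PROOF OF PROPOSITION 9. Suppose that $\mathcal G_z$ occurs and that $x_0$ is a seed with $|x_0-z|\le2d$. Let $\mathcal K$ be the component of $x_0$ in the set of seeds. It is open, and hence path-connected. We shall find a point of $\mathcal K$ near $z$ by minimizing a penalized distance.

Choose $\rho>0$ smaller than $\varepsilon$, $\delta^3$, every gap at $x_0$ and every $B(t)-M_{x_0}(t)$ with $t\in T$. Let $\beta$ be a smooth nonincreasing function on $(0,\infty)$ that vanishes on $[\rho,\infty)$ and tends to infinity at 0. On $\mathcal K$, define
$$W(x)=\tfrac12|x-z|^2+\sum_y\beta(h_y(x))+\sum_{t\in T}\beta(B(t)-M_x(t)).$$
This function tends to infinity at the boundary of $\mathcal K$ and as $|x|\to\infty$, so it attains its minimum at some $x\in\mathcal K$. As $W(x_0)=\frac12|x_0-z|^2$, we have $|x-z|\le2d$. Thus $x$ is a regular seed.

Write $h_y=h_y(x)$, and put
$$\nu_y=-\beta'(h_y),\qquad \mu_t=-\beta'(B(t)-M_x(t)),\qquad \nu=\sum_y\nu_y,\qquad \mu=\sum_{t\in T}\mu_t.$$
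These numbers are nonnegative. With $\nabla$ denoting the gradient in $x$, the equation $\nabla W=0$ reads
$$x-z=\sum_y\nu_y(x-y)-\sum_t\mu_t\nabla M_x(t).$$
Since $0\le\chi'\le1$, condition (a) gives
$$|x-z|\le2\sqrt d\,(\nu+\mu\log^3d).\tag{9}$$

To bound $\nu$ and $\mu$, we use second derivatives. Take $s$ from Lemma 12, and let
$$\lambda_y=\frac1{K\mu}\sum_t\mu_t\chi''(t-h_y)\in[0,1],$$
with $\lambda=0$ if $\mu=0$. Since $|T|<2\sqrt d$, the subspace given by (c) contains a unit vector $v$ orthogonal to every $\nabla M_x(t)$ with $t\in T$. This vector is also orthogonal to $x-y$ whenever $h_y\le\varepsilon$. So all terms involving $\beta''$ vanish from the second derivative of $W$ in direction $v$, and (1) gives
$$0\le\partial_v^2W=1-\nu+\frac{K\mu}d\sum_y\lambda_y\langle x-y,v\rangle^2-\sum_t\mu_tM_x'(t).$$
If $\chi''(t-h_y)\ne0$, then $h_y\le t$, and so $s_y\le\sigma(t)$. By (c) and the choice of $\eta$,
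$$\frac{K\mu}d\sum_y\lambda_y\langle x-y,v\rangle^2\le\frac{K\mu}d\sum_y\lambda_ys_y^2+K\mu\eta\le\sum_t\mu_t\Big(\sigma(t)^2M_x''(t)+\frac{c\varepsilon}2\Big).$$
Lemma 12(ii) applies to every $t$ with $\mu_t>0$. We conclude that
$$0\le1-\nu-c\varepsilon\mu.$$
Hence $\nu\le1$ and $\mu\le1/(c\varepsilon)$. By (9), $|x-z|=O(\sqrt d\log^3d)$, which is less than $d$ for large $d$. Together with Lemma 11, this proves the proposition. □
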